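\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Supercaloric functions in the whole fast diffusion range]{Supercaloric functions and their Riesz measures in the whole fast diffusion range}
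\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the supercaloric functions for the porous medium equation for every $0<m<1$, including the critical and subcritical exponents. There are two classes, separated by local integrability to the power $\min\{1,\frac n2(1-m)\}$. The first class consists precisely of the nonnegative distributional supersolutions, and it satisfies weak type estimates with optimal exponents. A Radon measure on $\Omega\times[0,T)$ is the Riesz measure of such a function if and only if its spatial projection vanishes on sets of zero $C_{2,1/(1-m)}$-capacity. For $\Omega=\R^n$ the measure determines the function, without any growth or regularity condition. For the second class we determine all possible singular sets.
\end{abstract}

\maketitle

\section{Introduction}

This article is about nonnegative supersolutions of the porous medium equation
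\begin{equation}\label{e.pme}
\partial_t u-\Delta u^m=0
\end{equation}
in dimension $n\ge2$, for an arbitrary exponent $0<m<1$. The value $m_c:=\frac{n-2}{n}$ separates the supercritical range $m>m_c$ from the critical and subcritical range $m\le m_c$. General background can be found in \cite{Vazquez}.

Supercaloric functions are defined through comparison with continuous solutions, and no integrability is assumed. For the parabolic $p$-Laplace equation they are classified in \cite{KuLiPa} for $p>2$ and in \cite{GKM} for $\frac{2n}{n+1}<p<2$. For \eqref{e.pme} with $m>1$ we refer to \cite{KL,KLLP}. The closest work to ours is that of Moring and Scheven \cite{MS}. They prove for all $0<m<1$ that bounded supercaloric functions are weak supersolutions. For $m>m_c$ they divide the unbounded ones into a class modeled on the Barenblatt solution and a class modeled on the infinite point-source solution of \cite{CV}. They leave the range $m\le m_c$ open.

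A related question is which measures can appear on the right-hand side of \eqref{e.pme}. For $m>m_c$ every finite measure does \cite{Lukkari}. For $m\le m_c$ a Dirac mass is not admissible as initial datum \cite{BF}, and Pierre \cite{Pierre87} characterized the admissible initial measures by means of the Bessel capacity $C_{2,1/(1-m)}$. Uniqueness for the Cauchy problem is known for strong solutions with locally integrable data \cite{HP}, and for continuous solutions with an initial measure if $m>m_c$ \cite{DK88}; see \cite{RC} for the fractional equation. Fila and Mackov\'a \cite{FM} point out that uniqueness is open for many measure sources, and prove it for a moving Dirac source when $m>m_c$. As to the notions of solution, for $m>1$ distributional solutions are continuous \cite{DK93}, and \emph{continuous} distributional supersolutions are supercaloric \cite{LL}.

For $m\le m_c$ there is no Barenblatt solution, integrable solutions need not be bounded, and the Harnack estimates behind the classification in \cite{MS} fail. We work instead with Green potentials in the space variable, following an idea of Pierre \cite{Pierre82}. The main tool is a maximum principle for potentials that requires only $L^1$ information, Lemma~\ref{l.max}. Together with a splitting in time, it shows in Section~\ref{s.approx} that every distributional supersolution is a strong local limit of bounded solutions with linearly smoothed data.

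In Section~\ref{s.veryweak} we deduce that the locally integrable supercaloric functions are exactly the regularized distributional supersolutions (Theorem~\ref{t.equiv}), and that any two of them satisfy Kato's inequality (Theorem~\ref{t.kato}). Section~\ref{s.riesz} treats the equation $\partial_tu-\Delta u^m=\mu$ for a Radon measure $\mu$ on $\Omega\times[0,T)$, where $\Omega$ is any open set. By Theorem~\ref{t.riesz}, it is solvable if and only if
\begin{equation}\label{e.diffuse}
\mu\big(E\times[0,T)\big)=0\quad\text{for every Borel set $E\subset\Omega$ with }C_{2,\frac1{1-m}}(E)=0,
\end{equation}
and for $\Omega=\R^n$ the solution is unique. This extends Pierre's criterion from initial data to general space-time measures. To our knowledge, the uniqueness for general measures is new also for $m>m_c$.

The classification is carried out in Sections~\ref{s.integrable} and~\ref{s.compl}, in terms of the exponents
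\begin{equation}\label{e.exponents}
q_o:=\min\Big\{1,\frac n2(1-m)\Big\},\qquad \kappa:=\max\Big\{1,m+\frac2n\Big\},\qquad \gamma:=\frac{2\kappa}{\kappa+m}.
\end{equation}
A supercaloric function in $L^{q_o}_{\loc}$ has locally bounded mass and solves a measure data problem (Theorem~\ref{t.class}). It satisfies $u\in L^{\kappa,\infty}_{\loc}$ and $|\nabla u^m|\in L^{\gamma,\infty}_{\loc}$ (Theorem~\ref{t.endpoint}). These are the endpoint cases of the estimates in \cite[Section~6]{MS}, and all three exponents are optimal for every $m$ (Proposition~\ref{p.sharp}). Every other supercaloric function has a point around which the mass is infinite from some time on (Theorem~\ref{t.compl}). Theorem~\ref{t.sets} describes all sets on which this can happen. For $m\le m_c$ such a function may be finite everywhere, so the pointwise blow-up criterion of \cite{MS} does not extend to this range. We do not address uniqueness within this second class.

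\section{Weak supersolutions and supercaloric functions}\label{s.prelim}

Throughout, $0<m<1$, $\Omega\subset\R^n$ is open, $0<T<\infty$, $\Omega_T:=\Omega\times(0,T)$, and $I$ is an open interval. We write $u(t)$ for $u(\cdot,t)$. All measures are nonnegative.

\subsection{Notions of supersolutions}

\begin{defin}
A nonnegative $u\in L^1_{\loc}(\Omega\times I)$ is a \emph{very weak supersolution} if the distribution
$$\mu_u:=\partial_tu-\Delta u^m$$
is nonnegative. Then $\mu_u$ is a Radon measure, the \emph{Riesz measure} of $u$. If in addition $u^m\in L^2_{\loc}(I;H^1_{\loc}(\Omega))$, then $u$ is a \emph{weak supersolution}. A \emph{weak solution} is a weak supersolution with $\mu_u=0$.
\end{defin}

\begin{defin}
A function $u\colon\Omega\times I\to[0,\infty]$ is \emph{supercaloric} if it is lower semicontinuous, finite on a dense set, and has the following property. Whenever $v$ is a weak solution in a cylinder compactly contained in $\Omega\times I$, continuous on its closure, and $v\le u$ on its parabolic boundary, then $v\le u$ in the cylinder.
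\end{defin}

We set
$$u_*(x,t):=\essliminf_{(y,s)\to(x,t),\ s<t}u(y,s).$$
The following facts are taken from \cite{MS}. The numbering refers to the arXiv version of June 2023.

\begin{theo}\label{t.known}
Let $k>0$.
\begin{itemize}
\item[(a)] If $u$ is a weak supersolution, then so is $\min\{u,k\}$. Moreover, $u_*=u$ a.e.\ and $u_*$ is supercaloric \textup{\cite[Lemmas~2.10, 3.6, Theorem~2.11]{MS}}.
\item[(b)] If $u$ is supercaloric, then $\min\{u,k\}$ is a weak supersolution and $u=u_*$ everywhere \textup{\cite[Theorems~5.3, 8.1]{MS}}.
\item[(c)] A nondecreasing limit of supercaloric functions is supercaloric if it is finite on a dense set \textup{\cite[Lemma~3.9]{MS}}.
\item[(d)] Let $m>m_c$ and let $u$ be supercaloric in $\Omega_T$. If $u\in L^{\frac n2(1-m)}_{\loc}$, then $u\in L^1_{\loc}$. If $u(t_o)$ has infinite integral over every small ball centered at $x_o$, then
$$\liminf_{(x,s)\to(x_o,t)}u(x,s)|x-x_o|^{\frac2{1-m}}>0\quad\text{for all }t\in(t_o,T)$$
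\textup{\cite[Theorem~6.8, Lemma~7.2]{MS}}.
\end{itemize}
\end{theo}

\begin{rem}\label{r.examples}
Let $w_j\ge0$ be superharmonic in $\Omega$ and $t_j\in\R$. If $w=\sum_jw_j(x)\chi_{\{t>t_j\}}$ is finite a.e., then $w^{1/m}$ is supercaloric. Indeed, the functions $(\sum_{j\le k}\min\{w_j,k\}\chi_{\{t>t_j\}})^{1/m}$ are weak supersolutions that agree with their regularizations, so (a) and (c) apply.
\end{rem}

\subsection{Local estimates}

\begin{lem}\label{l.cacc}
If $v\le k$ is a weak supersolution and $0\le\varphi\in C_0^\infty(\Omega\times I)$, then
$$\iint|\nabla v^m|^2\varphi\d x\d t\le k^m\iint\big(v|\partial_t\varphi|+v^m|\Delta\varphi|\big)\d x\d t.$$
\end{lem}

\begin{proof}
Let $v_h(t):=\frac1h\int_a^te^{(s-t)/h}v(s)\d s$, where $a\in I$ precedes the support of $\varphi$. For $t>a$ we have $\partial_tv_h-\Delta(v^m)_h\ge0$ and $h\partial_tv_h=v-v_h$. Put $A_1(s):=k^ms-\frac{s^{m+1}}{m+1}$ and $A_2(s):=k^ms^m-\frac12s^{2m}$. Then $(k^m-v^m)\partial_tv_h\le\partial_tA_1(v_h)$. Testing with $(k^m-v^m)\varphi$ and letting $h\to0$ gives
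$$\iint|\nabla v^m|^2\varphi\d x\d t\le-\iint\big(A_1(v)\partial_t\varphi+A_2(v)\Delta\varphi\big)\d x\d t.$$
Since $0\le A_1(v)\le k^mv$ and $0\le A_2(v)\le k^mv^m$, the claim follows.
\end{proof}

For $B(x_o,2r)\Subset\Omega$ we use the cutoff function of Herrero and Pierre \cite{HP}. Let $\zeta\in C_0^\infty(B(x_o,2r),[0,1])$ be the $\ell$-th power of a standard cutoff function equal to $1$ on $B(x_o,r)$, with an integer $\ell\ge\frac2{1-m}$. Then $|\Delta\zeta|\le cr^{-2}\zeta^m$, and H\"older's inequality gives, for $y\ge0$,
\begin{equation}\label{e.HP}
\int y^m|\Delta\zeta|\d x\le A\Big(\int y\zeta\d x\Big)^m,\qquad A:=c(n,m)\,r^{n(1-m)-2}.
\end{equation}

\begin{lem}\label{l.forward}
Let $y,\omega\in L^1_{\loc}(\Omega\times(-\infty,T))$ be nonnegative with $\omega\le y^m$, and let $\partial_ty-\Delta\omega\le\sigma$ for a Radon measure $\sigma$. If $y$ and $\sigma$ vanish for $t<0$, then for $0<t<T$ and $B(x_o,2r)\Subset\Omega$,
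$$\esssup_{0<s<t}\int_{B(x_o,r)}y(s)\d x\le2\sigma\big(B(x_o,2r)\times[0,t)\big)+c(n,m)\,r^n\Big(\frac t{r^2}\Big)^{\frac1{1-m}}.$$
\end{lem}

\begin{proof}
By \eqref{e.HP}, the function $Y(s):=\int y(s)\zeta\d x$ satisfies
$$Y(s)\le\sigma\big(B(x_o,2r)\times[0,t)\big)+A\int_0^tY^m\d\tau\quad\text{for a.e. }s<t.$$
Thus $Y$ is essentially bounded on $(0,t)$, and the last term is at most $\frac12\esssup Y+c(At)^{1/(1-m)}$ by Young's inequality.
\end{proof}

\subsection{Potentials and capacities}

The letter $D$ always denotes a bounded open set with smooth boundary. Let $G$ be the Green operator of $-\Delta$ in $D$, and let $P_\eps$ be the Dirichlet heat semigroup. A \emph{potential} is a function $G\nu$, where $\nu$ is a finite measure on $D$. We write
$$\cP:=\{\Psi\in L^1(D):\Psi\ge0,\ -\Delta\Psi\ge0\}.$$
This cone is closed under minima. We use the following classical facts.
\begin{itemize}
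\item[(P1)] A subharmonic function that lies below a potential is nonpositive.
\item[(P2)] For $\Psi\in\cP$, the function $P_\eps\Psi$ is smooth on $\overline D$, vanishes on $\partial D$, belongs to $\cP$, and increases to $\Psi$ as $\eps\downarrow0$.
\item[(P3)] $G$ is compact on $L^1(D)$ and commutes with $P_\eps$, and $\Delta P_\eps$ is bounded from $L^1(D)$ to $L^\infty(D)$.
\end{itemize}

Let $C_{k,p}$ be the Bessel capacity associated with $W^{k,p}(\R^n)$, where $k\in\{1,2\}$ and $1<p<\infty$. For the next two facts see \cite{AH} and \cite{BP}.
\begin{itemize}
\item[(C1)] A Radon measure in $L^1_{\loc}(\Omega)+W^{-k,p'}_{\loc}(\Omega)$ vanishes on Borel sets of zero $C_{k,p}$-capacity.
\item[(C2)] A finite measure that vanishes on Borel sets of zero $C_{2,p}$-capacity is a countable sum of compactly supported measures in $W^{-2,p'}(\R^n)$.
\end{itemize}
Points have positive $C_{2,1/(1-m)}$-capacity exactly when $m>m_c$. In that range \eqref{e.diffuse} is no restriction.

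\subsection{Bounded solutions}

For nonnegative $v_o\in L^\infty(D)$ and $f\in L^\infty(D\times(a,b))$, the problem
$$\partial_tv-\Delta v^m=f,\qquad v(a)=v_o,$$
has a unique bounded nonnegative solution $v\in C([a,b];L^1(D))$ with $v^m\in L^2(a,b;H_0^1(D))$. We call it the \emph{bounded solution} with data $v_o,f$. Two bounded solutions satisfy
\begin{gather}
\|(v-\tilde v)_+(t)\|_{L^1(D)}\le\|(v_o-\tilde v_o)_+\|_{L^1(D)}+\int_a^t\|(f-\tilde f)_+\|_{L^1(D)}\d\tau,\label{e.contr}\\
\partial_t(v-\tilde v)_+-\Delta(v^m-\tilde v^m)_+\le(f-\tilde f)_+\quad\text{in }\mathcal D'(D\times(a,b)).\label{e.kato-bdd}
\end{gather}
This is the standard $L^1$ theory, see \cite{Vazquez,Carrillo}. Testing the equation with $G\phi$ for $\phi\in C_0^\infty(D)$ gives
\begin{equation}\label{e.green}
Gv(t)+\int_a^tv^m\d\tau=Gv_o+\int_a^tGf\d\tau.
\end{equation}

For $f=0$ we write $v(a+h)=S_hv_o$. If $0<\tau\le h$ and $\lambda:=(\tau/h)^{1/(1-m)}$, then scaling and \eqref{e.contr} give $\lambda S_hv_o=S_\tau(\lambda v_o)\le S_\tau v_o$, which is the estimate of B\'enilan and Crandall \cite{BC}. Inserting this in \eqref{e.green}, we obtain
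\begin{equation}\label{e.BC}
(1-m)h\,(S_hv_o)^m\le Gv_o.
\end{equation}

\section{Approximation of very weak supersolutions}\label{s.approx}

For two bounded solutions, the $H^{-1}$-norm of the difference decreases in time. For integrable solutions this norm may be infinite. In the next lemma we replace it by the energy of the least superharmonic majorant of the difference of the potentials. The construction in the proof is a penalized form of the Lewy--Stampacchia inequality for the obstacle problem.

\begin{lem}\label{l.max}
Let $g,z\in L^1(D\times(a,b))$, let $Z_o\in L^1(D)$ with $Z_o\le0$, and put $Z(t):=Z_o+\int_a^tg\d\tau$. Assume that
\begin{itemize}
\item[(i)] $g\le C$ for a constant $C\ge0$, and $g\le0$ a.e.\ in $\{z>0\}$;
\item[(ii)] $Gz(t)-Z(t)\in\cP$ for a.e.\ $t\in(a,b)$.
\end{itemize}
Then $Z(t)\le0$ for every $t\in[a,b]$.
\end{lem}

\begin{proof}
For $t<a$ set $g(t)=0$ and $Z(t)=Z_o$. Write $\cE(\rho):=\int_D\rho\,G\rho\d x$ and
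$$E(t):=\sup\Big\{2\int_DZ(t)\rho\d x-\cE(\rho):0\le\rho\in L^\infty(D)\Big\}.$$
The function $E$ is nonnegative and lower semicontinuous, and $E(t)=0$ if and only if $Z(t)\le0$. We claim that for a.e.\ $t\in(a,b)$ and every $s<t$,
\begin{equation}\label{e.E}
E(t)\le E(s)+2\int_Dz_+(t)\big(Z(t)-Z(s)\big)_+\d x.
\end{equation}

Fix $t$ such that $z(t)\in L^1(D)$ and (ii) holds, and let $\delta>0$. Choose a continuous $\theta\colon\R\to[0,1]$ with $\theta=0$ on $(-\infty,-\delta]$ and $\theta=1$ on $[0,\infty)$. By (P3) and Schauder's fixed point theorem in $\{\rho\in L^1(D):0\le\rho\le z_+(t)\}$, there is a solution of
$$\rho=z_+(t)\,\theta\big(Z(t)-G\rho\big).$$
By (ii), the function $V:=Z(t)-G\rho$ satisfies $V\le Gz_+(t)$ and $-\Delta V\le z(t)-\rho$. The last expression is nonpositive on $\{V>0\}$, so $V_+$ is subharmonic by the elliptic Kato inequality. Hence (P1) yields $Z(t)\le G\rho$.

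On the other hand, $G\rho\le Z(t)+\delta$ on $\{\rho>0\}$. Since $Z(t)$ is bounded from above, this implies
$$\cE(\rho)\le\int_DZ(t)\rho\d x+\delta\|z(t)\|_{L^1}<\infty.$$
For every competitor $\tilde\rho$, the Cauchy--Schwarz inequality for $\cE$ gives
$$2\int_DZ(t)\tilde\rho\d x-\cE(\tilde\rho)\le2\int_D\tilde\rho\,G\rho\d x-\cE(\tilde\rho)\le\cE(\rho).$$
Combining the last two displays and using $0\le\rho\le z_+(t)$, we find
\begin{align*}
E(t)&\le2\int_DZ(t)\rho\d x-\cE(\rho)+2\delta\|z(t)\|_{L^1}\\
&\le2\int_DZ(s)\rho\d x-\cE(\rho)+2\int_Dz_+(t)\big(Z(t)-Z(s)\big)_+\d x+2\delta\|z(t)\|_{L^1}.
\end{align*}
The first two terms in the last line add up to at most $E(s)$, as one sees by using the competitors $\min\{\rho,j\}$ and monotone convergence. Letting $\delta\to0$ proves \eqref{e.E}.

Taking $s=a$ in \eqref{e.E} shows that $E$ is integrable. Now take $s=t-h$ and integrate over $t\in(a,\tau)$. Since $E=0$ on $(-\infty,a]$, we obtain
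$$\frac1h\int_{\tau-h}^\tau E\d t\le2\int_a^b\!\!\int_Dz_+(x,t)\Big(\frac1h\int_{t-h}^tg(x,s)\d s\Big)_+\d x\d t.$$
The integrand on the right is bounded by $Cz_+$, and it converges a.e.\ to $z_+g_+=0$ as $h\to0$. Thus $E=0$ a.e., and the claim follows because $Z$ is continuous with values in $L^1(D)$.
\end{proof}

Apply the lemma to $v(t)=S_tv_o$ and $\tilde v(t)=S_t\tilde v_o$, with $z=v-\tilde v$, $Z=Gz$ and $g=\tilde v^m-v^m$. It shows that
$$Gv_o\le G\tilde v_o\quad\Longrightarrow\quad GS_hv_o\le GS_h\tilde v_o.$$
In view of (P2) we may therefore define, for $\Psi\in\cP$ and $h>0$,
$$T_h\Psi:=\lim_{\delta\downarrow0}GS_h(-\Delta P_\delta\Psi).$$
The limit is nondecreasing and bounded by $\Psi$, so $T_h\Psi\in\cP$. For a family $(\Psi_\eps)$ we write $\Psi\preceq\Psi_\eps$ if $\|(\Psi-\Psi_\eps)_+\|_{L^1(D)}\to0$ as $\eps\to0$.

\begin{lem}\label{l.T}
Let $\Psi,\Psi_\eps\in\cP$.
\begin{itemize}
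\item[(a)] $T_h$ preserves order, and $T_hGv_o=GS_hv_o$ for $0\le v_o\in L^\infty(D)$.
\item[(b)] $T_h\Psi\to\Psi$ in $L^1(D)$ as $h\to0$.
\item[(c)] If $\Psi\preceq\Psi_\eps$, then $T_h\Psi\preceq T_h\Psi_\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Order is preserved by construction. The identity in (a) follows from \eqref{e.contr}, since $-\Delta P_\delta Gv_o=P_\delta v_o\to v_o$ in $L^1(D)$. In particular, $T_hP_\delta\Psi=GS_h(-\Delta P_\delta\Psi)$. This function increases to $T_h\Psi$ as $\delta\downarrow0$, and by (P3) and \eqref{e.contr} it depends continuously on $\Psi$ in the $L^1$-norm.

For (b), note that $T_hP_\delta\Psi\le T_h\Psi\le\Psi$ and that $T_hP_\delta\Psi\to P_\delta\Psi$ as $h\to0$. For (c), note that $\min\{\Psi,\Psi_\eps\}\to\Psi$ in $L^1(D)$, whence
$$T_h\Psi_\eps\ge T_hP_\delta\min\{\Psi,\Psi_\eps\}\xrightarrow{\eps\to0}T_hP_\delta\Psi\quad\text{in }L^1(D).$$
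In both cases we conclude by letting $\delta\to0$.
\end{proof}

For the rest of this section, let $Q:=D\times(-\infty,b)$ and let $u\in L^1(Q)$ be a very weak supersolution in $Q$ that vanishes for $t<0$. Nothing is assumed on the lateral boundary. Let $J\subset(-\infty,b)$ be the set of Lebesgue points of the map $t\mapsto u(t)\in L^1(D)$, and put
$$U(t):=Gu(t),\qquad\Phi(t):=U(t)+\int_{-\infty}^tu^m\d\tau.$$
For $s<t$ in $J$ we have $-\Delta(\Phi(t)-\Phi(s))=\mu_u(\cdot\times(s,t))$ and $\Phi(t)-\Phi(s)\ge-U(s)$. By (P1), every finite measure $\sigma\le\mu_u$ therefore satisfies
\begin{equation}\label{e.incr}
\Phi(t)-\Phi(s)-G\big[\sigma(\cdot\times(s,t))\big]\in\cP.
\end{equation}
In particular, $\Phi(t)-\Phi(s)\in\cP$.

Let $\eta_\eps$ be a standard mollifier on $\R$ supported in $(0,\eps)$. For a function or a finite measure $F$ on $Q$, let $R_\eps F$ be the convolution in time of $P_\eps F$ with $\eta_\eps$. We define
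$$\Phi_\eps:=R_\eps\Phi,\qquad f_\eps:=-\Delta\partial_t\Phi_\eps=\partial_tR_\eps u-\Delta R_\eps(u^m).$$
The function $f_\eps$ is bounded, vanishes for $t\le0$, and satisfies $Gf_\eps=\partial_t\Phi_\eps$. By \eqref{e.incr} and (P2), the map $t\mapsto-\Delta P_\eps\Phi(t)-P_\eps[\sigma(\cdot\times(-\infty,t))]$ is nondecreasing outside a null set. Convolving with $\eta_\eps$ and differentiating, we get
\begin{equation}\label{e.f-lower}
f_\eps\ge R_\eps\sigma\ge0\quad\text{for every finite measure }\sigma\le\mu_u.
\end{equation}
Let $u_\eps$ be the bounded solution with source $f_\eps$ that vanishes for $t\le0$, and let $U_\eps:=Gu_\eps$. By \eqref{e.green},
\begin{equation}\label{e.Ueps}
U_\eps(t)+\int_{-\infty}^tu_\eps^m\d\tau=\Phi_\eps(t).
\end{equation}

The first two inequalities below say that the potential increases if the source of a time step is added at the end of the step, and decreases if it is added at the beginning.

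\begin{lem}\label{l.split}
For $s<t$ in $J$ and $h=t-s$ we have
\begin{gather}
U(t)\le T_hU(s)+\Phi(t)-\Phi(s),\label{e.late}\\
T_h\big(U_\eps(s)+\Phi_\eps(t)-\Phi_\eps(s)\big)\le U_\eps(t),\label{e.early}\\
U_\eps(t)\le R_\eps U(t).\label{e.jensen}
\end{gather}
\end{lem}

\begin{proof}
Each inequality is an application of Lemma~\ref{l.max} with $Z_o=0$.

For \eqref{e.late}, let $v(\tau):=S_{\tau-s}\min\{u(s),k\}$, and take $z=u-v$ and $g=v^m-u^m$ on $(s,t)$. Condition (i) holds because $v$ is bounded. For $\tau\in J\cap(s,t]$, \eqref{e.green} gives
$$Gz(\tau)-Z(\tau)=\Phi(\tau)-\Phi(s)+G(u(s)-k)_+\in\cP.$$
Thus $Z(t)\le0$, that is,
$$U(t)\le Gv(t)+\Phi(t)-\Phi(s)+G(u(s)-k)_+.$$
Since $Gv(t)\le T_hU(s)$ by Lemma~\ref{l.T}(a), we obtain \eqref{e.late} as $k\to\infty$.

For \eqref{e.early}, let $v(\tau):=S_{\tau-s}(u_\eps(s)+\int_s^tf_\eps)$, and take $z=v-u_\eps$ and $g=u_\eps^m-v^m$ on $(s,t)$. Then $Gz(\tau)-Z(\tau)=G\int_\tau^tf_\eps\in\cP$. Hence $Gz(t)=Z(t)\le0$, which is \eqref{e.early}.

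For \eqref{e.jensen}, take $z=u_\eps-R_\eps u$ and $g=R_\eps(u^m)-u_\eps^m$ on $(0,b)$. The kernel of $R_\eps$ has mass at most one, so $R_\eps(u^m)\le(R_\eps u)^m$ by Jensen's inequality, and (i) holds. By \eqref{e.Ueps} we have $Z=Gz=U_\eps-R_\eps U$, and the lemma gives $Z\le0$.
\end{proof}

\begin{theo}\label{t.approx}
We have $u_\eps\to u$ in $L^1_{\loc}(Q)$ as $\eps\to0$.
\end{theo}

\begin{proof}
At every $s\in J$ we have $\Phi_\eps(s)\to\Phi(s)$ and $R_\eps U(s)\to U(s)$ in $L^1(D)$. Fix $t<b$ such that $t-h\N_0\subset J$ for all rational $h>0$; this holds for a.e.\ $t$. For such $h$ we claim that
\begin{equation}\label{e.induct}
T_hU(s)\preceq U_\eps(s)\quad\text{for all }s\in t-h\N_0.
\end{equation}
For $s<0$ both sides vanish. Suppose that \eqref{e.induct} holds at $s$, and let $s':=s+h\le t$. By \eqref{e.late},
$$U(s')\le T_hU(s)+\Phi(s')-\Phi(s)\preceq U_\eps(s)+\Phi_\eps(s')-\Phi_\eps(s).$$
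Lemma~\ref{l.T}(c) and \eqref{e.early} then give $T_hU(s')\preceq U_\eps(s')$. This proves \eqref{e.induct} by induction.

Take $s=t$ and let $h\to0$. Lemma~\ref{l.T}(b) yields $U(t)\preceq U_\eps(t)$. By dominated convergence, $(U-U_\eps)_+\to0$ in $L^1(Q)$. Since $R_\eps U\to U$ in $L^1(Q)$, it follows from \eqref{e.jensen} that $U_\eps\to U$ in $L^1(Q)$.

This has two consequences. First, by \eqref{e.Ueps},
$$u_\eps^m=\partial_t(\Phi_\eps-U_\eps)\to\partial_t(\Phi-U)=u^m\quad\text{in }\mathcal D'(Q).$$
Second, with the positive weight $\xi:=G1$,
$$\iint_Qu_\eps\xi\d x\d t=\iint_QU_\eps\d x\d t\to\iint_QU\d x\d t=\iint_Qu\xi\d x\d t.$$
Thus $u_\eps^m\to u^m$ weakly in $L^{1/m}(Q,\xi\d x\d t)$, and the norms converge. This space is uniformly convex, so the convergence is strong.
\end{proof}

\section{Very weak supersolutions}\label{s.veryweak}

Theorem~\ref{t.approx} applies locally to any very weak supersolution $u$ in $\Omega\times I$. Indeed, let $D\times(a,b)\Subset\Omega\times I$. Multiplying test functions by nondecreasing functions of time that approximate $\chi_{\{t>a\}}$, we see that $u\chi_{\{t>a\}}$ is a very weak supersolution in $D\times(-\infty,b)$. Up to a translation in time, it satisfies the assumptions of Section~\ref{s.approx}.

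\begin{theo}\label{t.equiv}
Every locally integrable supercaloric function in $\Omega\times I$ is a very weak supersolution. Conversely, if $u$ is a very weak supersolution, then $u_*=u$ a.e.\ and $u_*$ is supercaloric.
\end{theo}

\begin{proof}
The first claim follows from Theorem~\ref{t.known}(b) by letting $k\to\infty$ in the distributional inequality for $\min\{u,k\}$.

For the converse, let $u_\eps$ be the approximations in $D\times(a,b)\Subset\Omega\times I$. They are weak supersolutions by \eqref{e.f-lower}, and so are $\min\{u_\eps,k\}$. By Lemma~\ref{l.cacc}, the gradients $\nabla\min\{u_\eps,k\}^m$ are bounded in $L^2_{\loc}$. Theorem~\ref{t.approx} now shows that $\min\{u,k\}$ is a weak supersolution in $D\times(a,b)$, and hence in $\Omega\times I$. By Theorem~\ref{t.known}(a), the function $\min\{u_*,k\}=(\min\{u,k\})_*$ is supercaloric and agrees with $\min\{u,k\}$ a.e. We conclude with Theorem~\ref{t.known}(c).
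\end{proof}

\begin{theo}\label{t.kato}
Any two very weak supersolutions $u,v$ in $\Omega\times I$ satisfy
$$\partial_t(u-v)_+-\Delta(u^m-v^m)_+\le(\mu_u-\mu_v)_+\quad\text{in }\mathcal D'(\Omega\times I).$$
\end{theo}

\begin{proof}
Let $u_\eps,v_\eps$ be the approximations in $D\times(a,b)\Subset\Omega\times I$, with sources $f_\eps,\tilde f_\eps$. Let $\sigma$ be the restriction of $\min\{\mu_u,\mu_v\}$ to this cylinder. By \eqref{e.f-lower}, both sources dominate $R_\eps\sigma$. Hence \eqref{e.kato-bdd} gives
$$\partial_t(u_\eps-v_\eps)_+-\Delta(u_\eps^m-v_\eps^m)_+\le f_\eps-R_\eps\sigma.$$
By Theorem~\ref{t.approx}, the left-hand side converges in distributions, and $f_\eps=\mu_{u_\eps}\to\mu_u$. Moreover, $R_\eps\sigma\to\sigma$, and $\mu_u-\sigma=(\mu_u-\mu_v)_+$ in the cylinder.
\end{proof}

With Kato's inequality at hand, the uniqueness argument of Herrero and Pierre \cite{HP} applies without their assumption $\partial_tu\in L^1_{\loc}$.

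\begin{cor}\label{c.comp}
Let $u,v$ be very weak supersolutions in $\Omega\times(-\infty,T)$ that vanish for $t<0$, and let $\mu_u\le\mu_v$. Then $u\le v$ a.e.\ in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega=\R^n$;
\item[(ii)] $\Omega=D$, and $\int_0^Tu^m\d t$ lies below a potential.
\end{itemize}
\end{cor}

\begin{proof}
Put $y:=(u-v)_+$ and $\omega:=(u^m-v^m)_+\le y^m$. Theorem~\ref{t.kato} gives $\partial_ty-\Delta\omega\le0$. Let $\theta\colon\R\to[0,1]$ be smooth and nonincreasing, with $\theta=0$ near $T$. Then $w:=\int\theta\omega\d t\ge0$ satisfies $\Delta w\ge-\int\theta'y\d t\ge0$, so it is subharmonic.

In case (ii), (P1) gives $w=0$. In case (i), Lemma~\ref{l.forward} and Jensen's inequality show that the mean value of $w$ over any ball of radius $r$ is at most $cT(T/r^2)^{m/(1-m)}$. Letting $r\to\infty$, we again get $w=0$. As $\theta$ is arbitrary, $\omega=0$ a.e.
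\end{proof}

\section{Riesz measures}\label{s.riesz}

We regard a Radon measure on $\Omega\times[0,T)$ as a measure on $\Omega\times(-\infty,T)$. Its part on $\{t=0\}$ plays the role of the initial datum.

The obstacle to existence is concentration of approximate solutions. For initial data it is excluded by a bound of the type \eqref{e.BC}, an idea that goes back to Pierre \cite{Pierre87}. We handle a source by restarting this bound on short time intervals.

\begin{lem}\label{l.exist}
Let $\mu$ be a finite measure with compact support in $D\times[0,T)$, and assume that its projection $\nu:=\mu(\cdot\times[0,T))$ belongs to $W^{-2,1/m}(\R^n)$. Then there is a very weak supersolution $u$ in $D\times(-\infty,T)$ that vanishes for $t<0$ and satisfies $\mu_u=\mu$ and $\int_0^Tu^m\d t\le G\nu$.
\end{lem}

\begin{proof}
By duality and the $W^{2,1/(1-m)}$-estimate for $G$, we have $G\nu\in L^{1/m}(D)$. Let $u_\eps$ be the bounded solution with source $R_\eps\mu$ that vanishes for $t\le0$. By \eqref{e.green} and (P2),
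\begin{equation}\label{e.potbound}
Gu_\eps(t)+\int_{-\infty}^tu_\eps^m\d\tau\le P_\eps G\nu\le G\nu.
\end{equation}
For $h>0$, \eqref{e.BC} and \eqref{e.potbound} give
$$S_hu_\eps(t-h)\le H_h:=\Big(\frac{G\nu}{(1-m)h}\Big)^{\frac1m}\in L^1(D).$$
On the other hand, by \eqref{e.contr},
$$\big\|\big(u_\eps(t)-S_hu_\eps(t-h)\big)_+\big\|_{L^1(D)}\le\int_{t-h}^t\|R_\eps\mu\|_{L^1(D)}\d\tau.$$
Integrating in $t$, we arrive at
$$\int_0^T\!\!\int_D(u_\eps-H_h)_+\d x\d t\le h\,\nu(D)\quad\text{for all }\eps,h>0.$$
Hence the family $(u_\eps)$ is equi-integrable on $D\times(0,T)$.

Fix $k>0$ and consider the weak supersolutions $v_\eps:=\min\{u_\eps,k\}$. Since they are uniformly bounded, their Riesz measures are locally uniformly bounded. By Lemma~\ref{l.cacc} and $|\nabla v_\eps|\le\frac1mk^{1-m}|\nabla v_\eps^m|$, their gradients are bounded in $L^2_{\loc}$. Consequently, their spatial mollifications at a fixed scale $\delta$ are bounded in $BV_{\loc}$ of space-time, and differ from $v_\eps$ by $O(\delta)$ in $L^2_{\loc}$, uniformly in $\eps$. Thus $(v_\eps)$ is precompact in $L^1_{\loc}$.

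Together with equi-integrability, this shows that a subsequence of $(u_\eps)$ converges in $L^1(D\times(0,T))$. The limit $u$ satisfies $\mu_u=\mu$, and the last assertion follows from \eqref{e.potbound}.
\end{proof}

\begin{theo}\label{t.riesz}
Let $0<m<1$, let $\Omega\subset\R^n$ be open, and let $\mu$ be a Radon measure on $\Omega\times[0,T)$. Denote by $\mathcal S_o$ the set of locally integrable supercaloric functions in $\Omega\times(-\infty,T)$ that vanish for $t\le0$.
\begin{itemize}
\item[(a)] There exists $u\in\mathcal S_o$ with $\mu_u=\mu$ if and only if \eqref{e.diffuse} holds.
\item[(b)] In this case $u$ can be chosen such that $u\le v$ for all $v\in\mathcal S_o$ with $\mu_v\ge\mu$.
\item[(c)] If $\Omega=\R^n$, there is at most one $u\in\mathcal S_o$ with $\mu_u=\mu$.
\end{itemize}
\end{theo}

\begin{proof}
Let $u\in\mathcal S_o$ have Riesz measure $\mu$, and let $0\le\theta\in C_0^\infty((-\infty,T))$. The projection of $\theta\mu$ onto $\Omega$ equals
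$$-\int u\theta'\d t-\Delta\int u^m\theta\d t.$$
The first integral belongs to $L^1_{\loc}(\Omega)$. The second belongs to $L^{1/m}_{\loc}(\Omega)$ by H\"older's inequality. Thus \eqref{e.diffuse} follows from (C1).

Conversely, assume \eqref{e.diffuse}. Write $\mu$ as a countable sum of compactly supported measures, and apply (C2) to the projection $\nu$ of each summand. This gives $\nu=\sum_i\vartheta_i\nu$ with densities $\vartheta_i\ge0$ and $\vartheta_i\nu\in W^{-2,1/m}(\R^n)$. We split the summand itself by multiplying it with the functions $\vartheta_i(x)$. Taking finite sums of all these pieces, we obtain compactly supported measures $\mu_j\uparrow\mu$ whose projections belong to $W^{-2,1/m}(\R^n)$.

Choose an increasing exhaustion $D_j\Subset\Omega$ by smooth sets such that $\mu_j$ is supported in $D_j\times[0,T)$. Let $u_j$ be the function given by Lemma~\ref{l.exist} for $D_j$ and $\mu_j$. By Corollary~\ref{c.comp}(ii), we have $u_j\le u_{j+1}$ a.e.\ in $D_j\times(-\infty,T)$. For the same reason, $u_j\le v$ a.e.\ in this set for every $v$ as in (b). Lemma~\ref{l.forward} bounds $u_j$ in $L^1_{\loc}$, uniformly in $j$. By monotone convergence, the limit is a very weak supersolution with Riesz measure $\mu$. Its regularization belongs to $\mathcal S_o$ by Theorem~\ref{t.equiv}.

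An inequality between supercaloric functions that holds a.e.\ holds everywhere, by Theorem~\ref{t.known}(b). This proves (a) and (b), and (c) follows from Corollary~\ref{c.comp}(i).
\end{proof}

\section{The integrable class}\label{s.integrable}

We now consider arbitrary supercaloric functions. The following form of the $L^1$ estimate of \cite{HP} holds on every time slice. The comparison argument in its proof is the one used for \cite[Lemma~4.7]{MS}.

\begin{lem}\label{l.back}
Let $u$ be supercaloric in $\Omega_T$, let $B(x_o,2r)\Subset\Omega$, and let $0<s<t<T$. With $A$ from \eqref{e.HP},
$$\Big(\int_{B(x_o,r)}u(s)\d x\Big)^{1-m}\le\Big(\int_{B(x_o,2r)}u(t)\d x\Big)^{1-m}+A(t-s).$$
\end{lem}

\begin{proof}
Write $B:=B(x_o,2r)$ and fix $t'\in(t,T)$. Let $0\le\psi\le u(s)$ be such that $\psi^m$ is Lipschitz with compact support in $B$. By \cite[Theorem~2.8]{MS}, there is a weak solution $v\in C(\overline B\times[s,t'])$ with initial values $\psi$ and zero lateral values. Since $u$ is supercaloric, $v\le u$ in $B\times(s,t')$. By \eqref{e.HP}, the function $Y(\tau):=\int v(\tau)\zeta\d x$ satisfies $Y'\ge-AY^m$. Hence $Y(s)^{1-m}\le Y(t)^{1-m}+A(t-s)$. By lower semicontinuity we may let $\psi$ increase to $u(s)$ in $B$, which gives the claim.
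\end{proof}

The \emph{singular set} $\Sigma_u$ consists of the points of $\Omega_T$ that have no neighborhood on which $u$ is integrable. It is relatively closed.

\begin{lem}\label{l.sing}
Let $u$ be supercaloric in $\Omega_T$ and let $(x_o,t_o)\in\Omega_T$. The following are equivalent:
\begin{itemize}
\item[(a)] $(x_o,t_o)\notin\Sigma_u$;
\item[(b)] $\int_{B(x_o,r)}u(t)\d x<\infty$ for some $r>0$ and some $t\in(t_o,T)$;
\item[(c)] $\sup_{0<s<t}\int_{B(x_o,r)}u(s)\d x<\infty$ for some $r>0$ and some $t\in(t_o,T)$.
\end{itemize}
\end{lem}

\begin{proof}
Fubini's theorem gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a). Lemma~\ref{l.back} gives (b)$\Rightarrow$(c), with a smaller radius.
\end{proof}

\begin{theo}\label{t.class}
Let $0<m<1$, and let $q_o$ be as in \eqref{e.exponents}. For a supercaloric function $u$ in $\Omega_T$ the following are equivalent:
\begin{itemize}
\item[(i)] $u\in L^{q_o}_{\loc}(\Omega_T)$;
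\item[(ii)] $u$ is a very weak supersolution;
\item[(iii)] $u(t_j)\in L^1_{\loc}(\Omega)$ for some sequence $t_j\uparrow T$;
\item[(iv)] $\sup_{0<s<t}\int_Ku(s)\d x<\infty$ for all compact $K\subset\Omega$ and all $t<T$.
\end{itemize}
A Radon measure $\mu$ on $\Omega_T$ is the Riesz measure of such a function if and only if it satisfies \eqref{e.diffuse} and $\mu(K\times(0,t))<\infty$ for all compact $K\subset\Omega$ and all $t<T$.
\end{theo}

\begin{proof}
Each of the four conditions is equivalent to $u\in L^1_{\loc}(\Omega_T)$. For (i), this is trivial if $m\le m_c$, because then $q_o=1$, and it is Theorem~\ref{t.known}(d) if $m>m_c$. For (ii) it is Theorem~\ref{t.equiv}. Finally, local integrability implies (iv) by Lemma~\ref{l.sing} and compactness, (iv) implies (iii), and (iii) implies $\Sigma_u=\varnothing$ by Lemma~\ref{l.sing}.

If (iv) holds, then the zero extension of $u$ is the limit of $u\chi_{\{t>a\}}$ in $L^1_{\loc}(\Omega\times(-\infty,T))$ as $a\downarrow0$. It is therefore a very weak supersolution, and its Riesz measure is a Radon measure on $\Omega\times[0,T)$ that extends $\mu_u$. The last assertion now follows from Theorems~\ref{t.equiv} and~\ref{t.riesz}.
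\end{proof}

We call the functions in Theorem~\ref{t.class} the \emph{integrable class}. For $m>m_c$ this is the Barenblatt class of \cite{MS}. The exponent $\gamma$ in the next theorem equals $1+\frac1{1+mn}$ for $m\ge m_c$ and $\frac2{1+m}$ for $m\le m_c$.

\begin{theo}\label{t.endpoint}
If $u$ belongs to the integrable class in $\Omega_T$, then $u^m$ has a weak gradient, and
$$u\in L^{\kappa,\infty}_{\loc}(\Omega_T),\qquad|\nabla u^m|\in L^{\gamma,\infty}_{\loc}(\Omega_T).$$
\end{theo}

\begin{proof}
Let $K\subset\Omega_T$ be compact, and let $\varphi\in C_0^\infty(\Omega_T,[0,1])$ equal $1$ on $K$. Put $u_k:=\min\{u,k\}$. Below, $C$ denotes constants independent of $k$. By Lemma~\ref{l.cacc} and $u_k^{2m}\le k^mu^m$,
\begin{equation}\label{e.energy}
\iint|\nabla(\varphi u_k^m)|^2\d x\d t\le Ck^m.
\end{equation}
We claim that $|K\cap\{u\ge k\}|\le Ck^{-\kappa}$. For $m\le m_c$ this is Chebyshev's inequality. For $m>m_c$ we use the parabolic Sobolev inequality \cite[Lemma~6.4]{MS} and Theorem~\ref{t.class}(iv):
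\begin{align*}
k^{2m+\frac2n}|K\cap\{u\ge k\}|&\le\iint(\varphi u_k^m)^{2+\frac2{mn}}\d x\d t\\
&\le c\iint|\nabla(\varphi u_k^m)|^2\d x\d t\,\Big(\sup_t\int\varphi^{\frac1m}u_k\d x\Big)^{\frac2n}\le Ck^m.
\end{align*}

Define $\nabla u^m:=\nabla u_k^m$ on $\{u<k\}$. By the claim and \eqref{e.energy},
$$|K\cap\{|\nabla u^m|>\lambda\}|\le Ck^{-\kappa}+Ck^m\lambda^{-2}\quad\text{for all }k,\lambda>0.$$
The choice $k=\lambda^{2/(\kappa+m)}$ gives the bound $C\lambda^{-\gamma}$. Since $\gamma>1$, the field $\nabla u^m$ is locally integrable, and dominated convergence shows that it is the weak gradient of $u^m$.
\end{proof}

\begin{prop}\label{p.sharp}
For every $0<m<1$ there are, in a suitable cylinder,
\begin{itemize}
\item[(a)] a supercaloric function in $L^{q_o,\infty}_{\loc}\setminus L^{q_o}_{\loc}$;
\item[(b)] a function of the integrable class that is not in $L^\kappa_{\loc}$ if $m>m_c$, and is in no $L^q_{\loc}$ with $q>1$ if $m\le m_c$;
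\item[(c)] a function of the integrable class with $|\nabla u^m|\notin L^\gamma_{\loc}$.
\end{itemize}
\end{prop}

\begin{proof}
For $m>m_c$, the infinite point-source solution $c\,(t/|x|^2)^{1/(1-m)}$ gives (a), and the Barenblatt solution gives (b) and (c); see \cite[Sections~6 and~7]{MS}.

Let $m\le m_c$, so that $n\ge3$ and $nm\le n-2$. By Remark~\ref{r.examples}, it suffices to find time independent examples for which $u^m$ is superharmonic. For (a) take $u=|x|^{-n}$. For (b) take $u=|x|^{-n}(\log|x|)^{-2}$ in a small ball around the origin. Then $u^m$ is a multiple of $\phi(|x|^{2-n})$, where $\phi(s)=s^{nm/(n-2)}(\log s)^{-2m}$ is increasing and concave for large $s$.

For (c) put $d:=\frac2{1-m}\in(2,n]$. The exponents conjugate to $d$ and $\frac d2$ are $\gamma$ and $\frac1m$, respectively. By \cite[Theorem~5.5.1]{AH} and capacitability, there is a compact set $K$ with
$$C_{1,d}(K)=0<C_{2,d/2}(K).$$
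By the dual definition of capacity, $K$ carries a nonzero measure $\nu$ whose Newtonian potential $w$ belongs to $L^{1/m}_{\loc}(\R^n)$. Thus $u=w^{1/m}$ is in the integrable class. If $|\nabla w|$ were in $L^\gamma_{\loc}$, then $\nu=-\Delta w$ would belong to $W^{-1,\gamma}_{\loc}$, and (C1) would give $\nu(K)=0$, a contradiction.
\end{proof}

\section{The complementary class}\label{s.compl}

The remaining supercaloric functions form the \emph{complementary class}. Negating Theorem~\ref{t.class} and Lemma~\ref{l.sing}, we obtain the following characterization.

\begin{theo}\label{t.compl}
Let $0<m<1$. For a supercaloric function $u$ in $\Omega_T$ the following are equivalent:
\begin{itemize}
\item[(i)] $u\notin L^{q_o}_{\loc}(\Omega_T)$;
\item[(ii)] $\Sigma_u\ne\varnothing$;
\item[(iii)] there is $(x_o,t_o)\in\Omega_T$ such that
$$\int_{B(x_o,r)}u(t)\d x=\infty\quad\text{whenever $B(x_o,r)\Subset\Omega$ and $t_o<t<T$.}$$
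\end{itemize}
The points $(x_o,t_o)$ in \textup{(iii)} are exactly the points of $\Sigma_u$.
\end{theo}

\begin{rem}\label{r.finite}
For $m>m_c$, these conditions are also equivalent to the pointwise lower bound in Theorem~\ref{t.known}(d); see \cite[Theorem~7.3]{MS}. For $m\le m_c$ they do not even force an infinite value. Let $0\ne x_j\to0$ and
$$u^m=\sum_{j\ge1}2^{-j}|x_j|^{n-2}\min\{|x-x_j|^{2-n},L_j\}.$$
The sum is finite at every point, and $u$ is supercaloric by Remark~\ref{r.examples}. Since $|x|^{(2-n)/m}$ is not integrable at the origin, we can choose $L_j$ so large that $\int_{B(x_j,|x_j|)}u\d x\ge j$. Then $u$ belongs to the complementary class.
\end{rem}

We call a set $\Sigma\subset\Omega_T$ \emph{persistent} if it is relatively closed and contains $\{x\}\times[t,T)$ whenever it contains $(x,t)$.

\begin{theo}\label{t.sets}
Let $\Sigma\subset\Omega_T$.
\begin{itemize}
\item[(a)] For $m\le m_c$, the set $\Sigma$ is the singular set of a supercaloric function in $\Omega_T$ if and only if it is persistent.
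\item[(b)] For $m>m_c$, this is the case if and only if $\Sigma$ is persistent and has empty interior.
\end{itemize}
\end{theo}

\begin{proof}
Singular sets are persistent by Theorem~\ref{t.compl}. Let $m>m_c$, and suppose that $\Sigma_u$ contains an open cylinder. By Theorems~\ref{t.compl} and~\ref{t.known}(d), $u_*=\infty$ at every point of this cylinder. Since $u=u_*$ is finite on a dense set, this is impossible.

Conversely, let $\Sigma$ be persistent. We may assume that it is nonempty, and we choose a dense sequence $(x_i,t_i)$ in $\Sigma$. By persistence, every $(x_o,t_o)\in\Omega_T\setminus\Sigma$ admits $r>0$ and $t\in(t_o,T)$ such that $B(x_o,2r)\Subset\Omega$ and
\begin{equation}\label{e.free}
\big(B(x_o,2r)\times(0,t)\big)\cap\Sigma=\varnothing.
\end{equation}
Since singular sets are relatively closed, it suffices to construct a supercaloric function that is integrable on each such cylinder $B(x_o,r)\times(0,t)$ and is not integrable near any $(x_i,t_i)$.

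For $m\le m_c$ we take
$$u^m=\sum_{i\ge1}2^{-i}|x-x_i|^{2-n}\chi_{\{t>t_i\}}.$$
The sum is locally integrable, so $u$ is supercaloric by Remark~\ref{r.examples}. By \eqref{e.free}, $u^m\le r^{2-n}$ on $B(x_o,r)\times(0,t)$. As $\frac{n-2}m\ge n$, the function $u$ is not integrable near $(x_i,t_i)$.

For $m>m_c$, assume that $\Sigma$ has empty interior. Let $u_j$ be the smallest solution from Theorem~\ref{t.riesz} for the measure $\mu_j:=j\sum_{i\le j}\delta_{(x_i,t_i)}$. By part (b) of that theorem, the sequence $(u_j)$ is nondecreasing; let $u$ be its limit. By \eqref{e.free} and Lemma~\ref{l.forward}, $u$ is integrable on $B(x_o,r)\times(0,t)$. In particular, it is finite on a dense set, and hence supercaloric. If $u$ were integrable near $(x_i,t_i)$, then $\mu_j$ would converge in distributions near this point. This contradicts $\mu_j(\{(x_i,t_i)\})\to\infty$.
\end{proof}

Finally, we collect the relations between the notions of supersolution in a nonempty cylinder $\Omega_T$. Let $\mathcal S$ be the set of supercaloric functions, and let $\mathcal W$ and $\mathcal V$ be the sets of regularizations $u_*$ of weak and of very weak supersolutions, respectively. Theorems~\ref{t.equiv}, \ref{t.class} and~\ref{t.sets}, together with translates of the examples in Proposition~\ref{p.sharp}(c), give the following complement to \cite[Corollary~8.5]{MS}.

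\begin{cor}
For every $0<m<1$ we have $\mathcal W\subsetneq\mathcal V=\mathcal S\cap L^{q_o}_{\loc}(\Omega_T)\subsetneq\mathcal S$.
\end{cor}

\end{document}
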